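\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp entanglement bounds for the XXZ ring]{Sharp Bounds to the Entanglement Entropy of the XXZ Spin Ring in the Whole Ising Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

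\begin{abstract}
We consider the XXZ ring of $L$ spins with any anisotropy $\Delta>1$. For every state of definite momentum with $N$ down-spins and energy $E$, we show that an arc of $\ell$ sites has entanglement entropy at least $2m\ln((1-1/\Delta)L/E)-16$, where $m=\min\{N,L-N,\ell,L-\ell\}/L$. The momentum eigenstates of the droplet band attain this bound up to an additive constant. We also show that on large rings the eigenvalues of this band have multiplicity at most two, and we compute the entanglement entropy of each of its eigenstates up to a vanishing error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Delocalized many-body states are expected to violate the area law for the entanglement entropy. For interacting systems, however, lower bounds on this entropy are much scarcer than upper bounds. The ferromagnetic XXZ chain in its Ising phase $\Delta>1$ is a natural test case. At fixed magnetization, its lowest energy band consists of states in which the down-spins form a single moving droplet \cite{NS,Kennedy,NSS,FSt}. Beaud and Warzel \cite{BW} proved a logarithmic upper bound on the entanglement of such states, and Abdul-Rahman, Fischbacher and Stolz \cite{ARFS} extended it to every bounded range of energies.

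The closest earlier work is that of Fischbacher and Schulte \cite{FS}. They consider a ring of $L$ sites with $\lfloor\epsilon L\rfloor$ down-spins and a subsystem of about $2\theta L$ sites, where $0<\epsilon<\theta<1/16$. For sufficiently large $\Delta$, they prove that each eigenvalue in the droplet band has an eigenstate with entanglement entropy at least $(\epsilon/2-o(1))\ln L$. They also conjecture that these eigenvalues have multiplicity at most two for almost every $\Delta>3$, and suggest that their bound would then hold for all eigenstates in the band.

In this paper we remove the restrictions on the anisotropy, the density, the size of the subsystem and the energy, and we replace $\epsilon/2$ by the optimal coefficient $2\epsilon$. For large droplets we prove the multiplicity bound for every $\Delta>1$, which allows us to find the entropy of every eigenstate in the droplet band up to $o(1)$. All of these entropies grow logarithmically, and we determine the smallest and the largest coefficient. In the setting of \cite{FS}, the smallest one is less than $\epsilon/2$.

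That translation invariance and a conserved charge together force entanglement is an idea in the tradition of Lieb, Schultz and Mattis; see \cite{Cadarso,GW}. Our lower bound is of this kind: it uses the Hamiltonian only to control the number of domain walls. Calculations of the entanglement of kinks and of magnon bound states in the physics literature can be found in \cite{CM,MBSA}.

The paper is organized in the following way.

Section~\ref{sec:2} describes the model and states the results.

Section~\ref{sec:3} contains the proof of the lower bound. If the spins at the two ends of an arc differ, then a rotation of the configuration changes the particle number in the arc, and this produces entropy. Arcs with equal spins at their ends are reduced to this case by strong subadditivity and a random matching.

In Section~\ref{sec:4} we wrap the droplet eigenfunctions of the infinite chain \cite{NSS,FSt} around the ring. With the spectral gap of Nachtergaele and Starr \cite{NS}, this determines the eigenfunctions and resolves the exponentially small level spacings.

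In Section~\ref{sec:5} we deduce the entropy asymptotics. As in \cite{FS}, we compare with the Ising limit, but the comparison is made by local isometries and needs no small parameter. The appendix treats multiplicities on rings of fixed size.

\section{Model and main results}\label{sec:2}

Let $L\ge3$, $\V_L:=\Z/L\Z$ and $\Delta>1$. With the spin-$1/2$ matrices $S^1,S^2,S^3$, the XXZ Hamiltonian on $\bigotimes_{j\in\V_L}\C^2$ is
\begin{equation}
H_L:=\sum_{j\in\V_L}\Big(\frac14-S^3_jS^3_{j+1}-\frac1\Delta\big(S^1_jS^1_{j+1}+S^2_jS^2_{j+1}\big)\Big).
\end{equation}
We call down-spins particles and label the product basis $\{\delta_x\}$ by the set $x\subseteq\V_L$ of occupied sites. For $0<N<L$, the restriction of $H_L$ to $\HH_L^N:=\ell^2(\{x:|x|=N\})$ is
\begin{equation}\label{eq:H}
(H_L^N\psi)(x)=W(x)\psi(x)-\frac1{2\Delta}\sum_{y\sim x}\psi(y).
\end{equation}
Here $W(x)\ge1$ is the number of connected components of $x$, and $y\sim x$ means that $y$ arises from $x$ by moving one particle to a vacant neighboring site. Since $x$ has exactly $2W(x)$ neighbors,
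\begin{equation}\label{eq:HW}
H_L^N\ge(1-1/\Delta)\,W .
\end{equation}
A vector $\psi$ has \emph{momentum} $k\in\frac{2\pi}L\Z/2\pi\Z$ if $\psi(x+1)=\e^{ik}\psi(x)$ for all $x$, where $x+1$ is the rotated configuration. The orthogonal projections $P_k$ onto the momentum sectors commute with $H_L^N$.

An \emph{arc} is a set of the form $[a,b):=\{a,a+1,\dots,b-1\}\subset\V_L$. For a unit vector $\psi$ and $\Lambda\subseteq\V_L$, the entanglement entropy is
\begin{equation}
S(\psi,\Lambda):=\tr s\big(\tr_{\Lambda^c}|\psi\rangle\langle\psi|\big),\qquad s(t):=-t\ln t .
\end{equation}
We have $S(\psi,\Lambda)=S(\psi,\Lambda^c)$. The spin flip $x\mapsto x^c$ preserves $H_L$, $W$, momenta and entropies. For an arc of $\ell$ sites, there is thus no loss in assuming $N,\ell\le L/2$ whenever this is convenient. We put
\begin{equation}
m:=\frac1L\min\{N,L-N,\ell,L-\ell\}.
\end{equation}

\begin{thm}\label{thm:main}
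Let $\Delta>1$ and $0<N,\ell<L$, and let $\Lambda$ be an arc of $\ell$ sites. Let $\psi\in\HH_L^N$ be a unit vector of definite momentum and $E:=\langle\psi,H_L^N\psi\rangle$. Then
\begin{equation}\label{eq:main}
S(\psi,\Lambda)\ge 2m\ln\frac{(1-1/\Delta)L}{E}-16 .
\end{equation}
In particular, every eigenspace of $H_L^N$ has an orthonormal basis satisfying \eqref{eq:main}. Along any sequence of such vectors with $N/L\to\epsilon$, $\ell/L\to\lambda$ and $E\le L^{o(1)}$,
\begin{equation}\label{eq:liminf}
\liminf_{L\to\infty}\frac{S(\psi,\Lambda)}{\ln L}\ge2\min\{\epsilon,1-\epsilon,\lambda,1-\lambda\}.
\end{equation}
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item In the setting of \cite[Theorem~2.1]{FS}, the right-hand side of \eqref{eq:liminf} is $2\epsilon$. By \eqref{eq:planewave} below, \eqref{eq:liminf} is optimal for all $\Delta>1$ and all $\epsilon,\lambda\in(0,1)$.
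\item For $\epsilon,\lambda\in(0,1)$, the bound \eqref{eq:main} excludes an area law for all states of definite momentum with $E=o(L)$.
\end{enumerate}
\end{remark}

Theorem~\ref{thm:main} follows from an inequality for arbitrary unit vectors $\psi\in\HH_L^N$. We define the averaged entanglement entropy and the momentum entropy by
\begin{equation}
\overline S(\psi,\ell):=\frac1L\sum_{a\in\V_L}S(\psi,\{a+1,\dots,a+\ell\}),\qquad
\mathcal M(\psi):=\sum_k s(\|P_k\psi\|^2).
\end{equation}

\begin{thm}\label{thm:general}
Let $0<N,\ell<L$, let $\psi\in\HH_L^N$ be a unit vector and $w:=\langle\psi,W\psi\rangle$. Then
\begin{equation}\label{eq:general}
\overline S(\psi,\ell)\ge2m\Big(\ln\frac Lw-\mathcal M(\psi)\Big)-16 .
\end{equation}
\end{thm}

In the lowest band we can treat every eigenstate individually. Fix a number $E_*=E_*(\Delta)$ with
\begin{equation}
\max\big\{\sqrt{1-\Delta^{-2}},\,2(1-1/\Delta)\big\}<E_*<\sqrt{1-\Delta^{-2}}+1-1/\Delta .
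\end{equation}
We call $\sigma(H_L^N)\cap[0,E_*]$ the \emph{droplet band}. It contains all eigenvalues in the interval $I_1:=[1-1/\Delta,2(1-1/\Delta))$ considered in \cite{FS}.

Let $N,\ell\le L/2$ and $\Lambda=\{1,\dots,\ell\}$. The droplet configurations are $c_u:=\{u+1,\dots,u+N\}$, $u\in\V_L$. We divide the positions $u$ into disjoint, nested and cut ones:
\begin{equation}
\mathcal D:=\{u:c_u\cap\Lambda=\emptyset\},\quad
\mathcal N:=\{u:c_u\subseteq\Lambda\text{ or }\Lambda\subseteq c_u\},\quad
\mathcal C:=\V_L\setminus(\mathcal D\cup\mathcal N).
\end{equation}

\begin{thm}\label{thm:band}
For every $\Delta>1$ there is an $N_0$ such that the following holds for $N_0\le N\le L/2$.
\begin{enumerate}[label=(\roman*)]
\item Each momentum sector contributes exactly one eigenvalue $E_k$ to the droplet band, counted with multiplicity. We have $E_k=E_{-k}$, and $E_k$ is strictly increasing for $k\in[0,\pi]$. Hence all multiplicities in the band are at most two.
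\item Suppose also $N\ge\ln^3L$. There are normalized eigenvectors $\varphi_k$ of momentum $k$ and energy $E_k$ with the following property. Write any normalized eigenstate in the band as $\psi=a_+\varphi_k+a_-\varphi_{-k}$, with $a_-=0$ if $k\in\{0,\pi\}$, and let $p$ be the probability measure on $\V_L$ given by $p(u):=L^{-1}|a_+\e^{iku}+a_-\e^{-iku}|^2$. Then for $1\le\ell\le L/2$,
\begin{equation}\label{eq:exact}
S(\psi,\Lambda)=\sum_{u\in\mathcal C}s(p(u))+s(p(\mathcal N))+s(p(\mathcal D))+O(L^{-1/2}\ln^3L).
\end{equation}
In particular,
\begin{equation}\label{eq:planewave}
S(\varphi_k,\Lambda)=2m\ln L+s\Big(\frac{|N-\ell|}L\Big)+s\Big(1-\frac{N+\ell}L\Big)+O(L^{-1/2}\ln^3L).
\end{equation}
The implied constants depend only on $\Delta$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:all}
Let $\Delta>1$ and $N,\ell\le L/2$ with $N/L\to\epsilon>0$ and $\ell/L\to\lambda>0$. Put $\mu:=\min\{\epsilon,\lambda\}$, $\mu':=\max\{\epsilon,\lambda\}$ and
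\begin{equation}\label{eq:beta}
\beta:=\max_{j\ge1}\frac{2|\sin(\pi j\mu)\cos(\pi j\mu')|}{\pi j},
\end{equation}
where $j$ is an integer. Then $\beta<2\mu$, and, with $\psi$ ranging over all normalized eigenstates in the droplet band,
\begin{equation}
\liminf_{L\to\infty}\min_\psi\frac{S(\psi,\Lambda)}{\ln L}=2\mu-\beta,\qquad
\limsup_{L\to\infty}\max_\psi\frac{S(\psi,\Lambda)}{\ln L}=2\mu+\beta .
\end{equation}
\end{cor}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:band}~(i) and Proposition~\ref{prop:small} settle the conjecture on multiplicities in \cite[Remark~2.2~(ii)]{FS}. The consequence suggested there is false. For $\epsilon<\theta<1/16$ and $\lambda=2\theta$, the term $j=1$ in \eqref{eq:beta} gives
\[
2\mu-\beta\le2\epsilon\Big(1-\frac{\sin(\pi/16)}{\pi/16}\cos\frac\pi8\Big)<\frac\epsilon6 .
\]
Thus every eigenstate violates the area law, but some standing waves have a coefficient below $\epsilon/2$.
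\item Above the droplet band we prove no bound on multiplicities. If an eigenvalue $E$ occurs in $d$ momentum sectors, then Theorem~\ref{thm:general} gives $\overline S(\psi,\ell)\ge2m\ln\frac{(1-1/\Delta)L}{dE}-16$ for all of its eigenstates. Whether every eigenstate of bounded energy violates the area law is left open.
\end{enumerate}
\end{remark}

\section{Estimating the entropy of states with few domain walls}\label{sec:3}

In this section $\psi\in\HH_L^N$ is a fixed unit vector, $N\le L/2$ and $w=\langle\psi,W\psi\rangle\ge1$.

\subsection{Some entropy inequalities}

Strong subadditivity \cite{LR} states that for every unit vector $\phi$ and all $A,B\subseteq\V_L$,
\begin{equation}\label{eq:SSA}
S(\phi,A)+S(\phi,B)\ge S(\phi,A\cap B)+S(\phi,A\cup B).
\end{equation}
A standard consequence reduces Theorem~\ref{thm:general} to the case $\ell=N$.

\begin{lemma}\label{lem:concave}
For $0<\ell<L$ we have $\overline S(\psi,\ell)\ge\frac{mL}N\,\overline S(\psi,N)$.
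\end{lemma}
\begin{proof}
Apply \eqref{eq:SSA} to an arc and its rotation by one site, and average over the position. This shows that $\ell\mapsto\overline S(\psi,\ell)$ is concave on $\{0,\dots,L\}$. It vanishes at $0$ and $L$ and takes the same value at $N$ and $L-N$. The claim follows, since $mL/N=\min\{1,\ell/N,(L-\ell)/N\}$.
\end{proof}

Let $X$ be a random configuration with $\PP(X=x)=|\psi(x)|^2$. For $Z\subseteq\V_L$, let $\F_Z$ be the $\sigma$-algebra generated by $X\cap Z$, and let $\psi_Z$ be the normalized restriction of $\psi$ to $\{x:x\cap Z=X\cap Z\}$. This random vector is the state after a measurement of the spins in $Z$. The first part of the next lemma is a special case of the monotonicity of entanglement under local measurements \cite{BBPS}.

\begin{lemma}\label{lem:measure}
Let $\Lambda\subseteq\V_L$ and $Z\subseteq Z'\subseteq\V_L$.
\begin{enumerate}[label=(\roman*)]
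\item $\E[S(\psi_{Z'},\Lambda)\,|\,\F_Z]\le S(\psi_Z,\Lambda)$.
\item $S(\psi_Z,\Lambda)$ is at least the Shannon entropy of the conditional law of $|X\cap\Lambda|$ given $\F_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It suffices to treat $Z'=Z\cup\{z\}$. Exchanging $\Lambda$ and $\Lambda^c$ if necessary, we may assume $z\notin\Lambda$. The reduced state of $\psi_Z$ on $\Lambda$ is then the conditional expectation of that of $\psi_{Z'}$, and the von Neumann entropy is concave.

(ii) Since $\psi_Z\in\HH_L^N$, its reduced state is block diagonal with respect to the particle number in $\Lambda$. Its entropy is therefore at least the Shannon entropy of the traces of the blocks. These traces form the stated conditional law.
\end{proof}

\subsection{The position along a rotation orbit}

Choose a representative $y$ in each rotation orbit of configurations, and let $o_y$ be the size of its orbit. We realize $X$ as $Y+U$, where
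\[
\PP(Y=y,U=u)=\frac{o_y}L|\psi(y+u)|^2,\qquad u\in\V_L .
\]
Let $p_y$ be the conditional law of $U$ given $Y=y$, and let $G:=-\ln p_Y(U)\ge0$.

\begin{lemma}\label{lem:uncertainty}
We have $\ln L-\mathcal M(\psi)\le\E G\le\ln L$.
\end{lemma}
\begin{proof}
The number $\E G$ is the mean of the Shannon entropies of the laws $p_y$, so it is at most $\ln L$. Put $f_y(u):=(o_y/L)^{1/2}\psi(y+u)$. The map $\psi\mapsto(f_y)_y$ is an isometry which turns rotations into shifts of $u$. Hence $\|P_k\psi\|^2=\sum_y|\hat f_y(k)|^2$, where the hat denotes the unitary Fourier transform on $\V_L$. The entropic uncertainty relation \cite{MU} states that the Shannon entropies of $|f|^2$ and $|\hat f|^2$ add up to at least $\ln L$ for every unit vector $f\in\ell^2(\V_L)$. Apply it to $f_y/\|f_y\|$ and average with the weights $\|f_y\|^2=\PP(Y=y)$. By concavity, the mean entropy on the Fourier side is at most $\mathcal M(\psi)$.
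\end{proof}

Let $Z\ne\emptyset$. For each $y$, cut the cycle $\V_L$ between $u$ and $u+1$ whenever $(y+u)\cap Z\ne(y+u+1)\cap Z$. Each site of $Z$ causes $2W(y)$ cuts, so the cycle falls into at most $2W(y)|Z|$ intervals. For $y=Y$, let $J_Z$ be the interval containing $U$, and put $\pi_Z:=p_Y(J_Z)$. Since $\E[1/\pi_Z\,|\,Y]$ counts the intervals of positive probability,
\begin{equation}\label{eq:pieces}
\E[1/\pi_Z]\le2w|Z|.
\end{equation}

\begin{lemma}\label{lem:opposite}
Let $a,b\in Z$. On the event that exactly one of $a,b$ lies in $X$,
\[
S(\psi_Z,[a,b))\ge\Theta_Z:=\E[G+\ln\pi_Z\,|\,\F_Z].
\]
\end{lemma}
\begin{proof}
The pair $(Y,J_Z)$ determines $X\cap Z$. Fix a value $(y,J)$ of this pair within the event in question. If $u-1$ and $u$ are consecutive points of $J$, then
\[
|(y+u)\cap[a,b)|-|(y+u-1)\cap[a,b)|=1_{y+u}(a)-1_{y+u}(b).
\]
The right-hand side is constant on $J$ and equals $1$ or $-1$. Given $(Y,J_Z)=(y,J)$, the number $|X\cap[a,b)|$ is therefore an injective function of $U$, which has the law $p_y(\cdot)/p_y(J)$ on $J$. Its conditional entropy thus equals $\E[G+\ln\pi_Z\,|\,Y=y,J_Z=J]$. Further conditioning does not increase the Shannon entropy on average, so Lemma~\ref{lem:measure}~(ii) gives the claim.
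\end{proof}

\subsection{Matching chords}

Lemma~\ref{lem:opposite} says nothing if both endpoints are occupied. We will pair such arcs with arcs whose endpoints are both vacant. By \eqref{eq:pieces}, partners should be found after measuring few sites. We achieve this by matching in dyadic blocks, a familiar device for random matchings; compare \cite{AKT}.

Fix $\kappa\in\N$. Let $z_1,\dots,z_{2^\kappa}$ be uniform on $\V_L$ and let $\iota$ be uniform on $\{1,\dots,2^\kappa\}$, all independent of each other and of $(Y,U)$. The $i$-th \emph{chord} is $\{z_i,z_i+N\}$, and its \emph{type} is $t_i:=|X\cap\{z_i,z_i+N\}|$. Thus $\E[t_i\,|\,X]=2N/L$. Chords $i$ and $j$ \emph{cross} if $z_j-z_i\in\{\pm1,\dots,\pm(N-1)\}$. For $0\le r\le\kappa$, divide the indices into consecutive \emph{$r$-blocks} of length $2^r$. Let $Z_r(i)$ be the union of the chords in the $r$-block containing $i$, so that $|Z_r(i)|\le2^{r+1}$.

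We \emph{settle} chords in stages. At stage $0$, settle all chords of type $1$. At stage $r=1,\dots,\kappa$, do the following in each $r$-block: as long as it contains two unsettled crossing chords of types $0$ and $2$, settle the lexicographically first such pair. Let $\tau_i$ be the stage at which chord $i$ is settled, with $\tau_i=\infty$ if there is none. For fixed $z=(z_j)_j$, the event $\{\tau_i=r\}$ belongs to $\F_{Z_r(i)}$.

\begin{lemma}\label{lem:matching}
For $0\le r\le\kappa$,
\[
\frac{2N}L-8\cdot2^{-\kappa/2}\le\PP(\tau_\iota<\infty\,|\,X)\le\frac{2N}L,\qquad
\PP(r<\tau_\iota<\infty\,|\,X)\le8\cdot2^{-r/2}.
\]
\end{lemma}
\begin{proof}
We fix $X$ throughout. Chords of types $0$ and $2$ are settled in pairs. Hence
\[
\PP(\tau_\iota<\infty)=\E t_\iota-2\,\PP(t_\iota=2,\tau_\iota>\kappa),\qquad
\PP(r<\tau_\iota<\infty)\le2\,\PP(t_\iota=2,\tau_\iota>r).
\]
Let $V$ be the number of chords of type $2$ in a given $r$-block which are unsettled after stage $r$. It suffices to show $\E V\le4\sqrt n$, where $n=2^r$. This is trivial for $r=0$, so let $r\ge1$.

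Let $M_1,M_2$ be the numbers of chords of types $1$ and $2$ in the block, and let $M(A)$ be the number of its indices $j$ with $z_j\in A$. Suppose that a chord $i$ of type $2$ is unsettled, and let $A=\{z_i-N,\dots,z_i+N-1\}$, so that $|A|=2N$. A chord $j$ of type $0$ shares no site with chord $i$. If $z_j\in A$, it therefore crosses chord $i$ and must have been settled. The block contains at least $M(A)-M_1-M_2$ such chords, and exactly $M_2-V$ settled chords of type $0$. Thus $V\le M_1+2M_2-M(A)$, and in all cases
\[
V\le\Big|\sum_jt_j-\frac{2Nn}L\Big|+\max_A\Big|M(A)-\frac{2Nn}L\Big|,
\]
where $j$ runs over the block and $A$ over the sets of $2N$ consecutive sites.

The $t_j$ are independent with variance at most $1$, so the first term has mean at most $\sqrt n$. Identify $\V_L$ with $\{0,\dots,L-1\}$, and let $D$ be the uniform distance between the empirical and the true distribution function of the $z_j$ in the block. The second term is at most $2nD$. The Dvoretzky--Kiefer--Wolfowitz inequality $\PP(D>t)\le2\e^{-2nt^2}$, with the constant of \cite{Massart}, gives $\E[2nD]\le\sqrt{2\pi n}$. Finally, $1+\sqrt{2\pi}<4$.
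\end{proof}

\subsection{Proof of Theorems \ref{thm:general} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First fix $z$, and put $D_{i,r}:=S(\psi_{Z_r(i)},[z_i,z_i+N))$. By Lemma~\ref{lem:measure}~(i), $(D_{i,r})_r$ is a non-negative supermartingale for the filtration $(\F_{Z_r(i)})_r$, and $\E[D_{i,0}\,|\,z]\le S(\psi,[z_i,z_i+N))$. Optional stopping at $\min\{\tau_i,\kappa\}$ yields
\begin{equation}\label{eq:stopping}
S(\psi,[z_i,z_i+N))\ge\sum_{r=0}^\kappa\E[1_{\{\tau_i=r\}}D_{i,r}\,|\,z].
\end{equation}

If $\tau_i=0$, then $D_{i,0}\ge\Theta_{Z_0(i)}$ by Lemma~\ref{lem:opposite}. If $i$ and $j$ are paired at stage $r$, then $Z_r(i)=Z_r(j)=:Z$, so $D_{i,r}$ and $D_{j,r}$ are entropies of the same state. Since $2N\le L$, we may label the two chords so that $z_i,z_j,z_i+N,z_j+N$ are distinct and in cyclic order. Then
\[
D_{i,r}+D_{j,r}\ge S(\psi_Z,[z_j,z_i+N))+S(\psi_Z,[z_i,z_j+N))\ge2\Theta_Z .
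\]
The first step is \eqref{eq:SSA}. The second is Lemma~\ref{lem:opposite}, which applies because each new arc joins a site of the chord of type $0$ to a site of the chord of type $2$. Consequently, for each $r$,
\[
\sum_i1_{\{\tau_i=r\}}D_{i,r}\ge\sum_i1_{\{\tau_i=r\}}\Theta_{Z_r(i)} .
\]
Average \eqref{eq:stopping} over $i$ and $z$. Since $\{\tau_i=r\}\in\F_{Z_r(i)}$, the conditional expectation in $\Theta_{Z_r(i)}$ can be dropped, and we obtain
\begin{equation}\label{eq:twoterms}
\overline S(\psi,N)\ge\E[1_{\{\tau_\iota<\infty\}}G]-\sum_{r=0}^\kappa\E\big[1_{\{\tau_\iota=r\}}\ln(1/\pi_{Z_r(\iota)})\big].
\end{equation}

Conditioning on $(Y,U)$ and using Lemma~\ref{lem:matching}, we see that the first term is at least $(2N/L-8\cdot2^{-\kappa/2})\,\E G$. Put $\omega_r:=\PP(\tau_\iota=r)$. By Jensen's inequality, \eqref{eq:pieces} and the bound $\omega\ln(a/\omega)\le a/\e$,
\[
\E\big[1_{\{\tau_\iota=r\}}\ln(1/\pi_{Z_r(\iota)})\big]\le\omega_r\ln\frac{2^{r+2}w}{\omega_r}
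\le\omega_r\ln w+(2r+2)\,\omega_r\ln2+\frac{2^{-r}}\e .
\]
Lemma~\ref{lem:matching} gives $\sum_r\omega_r\le2N/L\le1$ and $\sum_rr\omega_r\le\sum_{r\ge0}\min\{1,8\cdot2^{-r/2}\}<10$. The sum in \eqref{eq:twoterms} is therefore at most $\frac{2N}L\ln w+22\ln2+2/\e$, and $22\ln2+2/\e<16$. Letting $\kappa\to\infty$ and using Lemma~\ref{lem:uncertainty}, we arrive at
\[
\overline S(\psi,N)\ge\frac{2N}L\Big(\ln\frac Lw-\mathcal M(\psi)\Big)-16 .
\]
Lemma~\ref{lem:concave} and $mL\le N$ now give \eqref{eq:general}. The case $N>L/2$ follows by spin flip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\psi$ has definite momentum, then $\mathcal M(\psi)=0$ and $S(\psi,\Lambda)=\overline S(\psi,\ell)$. By \eqref{eq:HW}, $w\le E/(1-1/\Delta)$. Hence \eqref{eq:general} implies \eqref{eq:main} and \eqref{eq:liminf}. The statement on eigenspaces holds because the $P_k$ commute with $H_L^N$.
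\end{proof}

\section{Estimating eigenfunctions in the droplet band}\label{sec:4}

Let $2\le N\le L/2$, $K:=L-N$, $\Delta=\cosh\eta$ with $\eta>0$, and $q:=\e^{-\eta}$. In Sections~\ref{sec:4} and~\ref{sec:5}, the constants $C$ and those implied by $O(\cdot)$ depend only on $\Delta$. We use the following result.

\begin{prop}[{Nachtergaele and Starr \cite[Section~6.1]{NS}}]\label{prop:NS}
Let $\Delta>1$, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H_L^N$, repeated according to multiplicity. Then
\[
\liminf_{\min\{N,L-N\}\to\infty}\lambda_{L+1}\ge\sqrt{1-\Delta^{-2}}+1-1/\Delta .
\]
\end{prop}

\subsection{Trial functions}

A \emph{marked configuration} $\bx$ is a strictly increasing integer sequence $(x_j)_{j\in\Z}$ with $x_{j+N}=x_j+L$, considered up to adding a multiple of $L$ to all entries. It is a configuration $x$ together with a choice of the first particle, so each $x$ has $N$ markings. The gaps $g_j:=x_{j+1}-x_j-1$ satisfy $g_1+\dots+g_N=K$, and $\bx$ is determined by $x_1\in\V_L$ and $g=(g_1,\dots,g_{N-1})$. For a momentum $k$ and $0\le j\le N$, put
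\begin{equation}\label{eq:bj}
b_j:=\frac{\e^{ik}\sinh((N-j)\eta)+\sinh(j\eta)}{\sinh(N\eta)},\qquad
\Phi_k(\bx):=\e^{ik(x_1-1)}\prod_{j=1}^{N-1}b_j^{\,g_j},
\end{equation}
with $0^0=1$. On the infinite chain, $\Phi_k$ is the Bethe ansatz droplet eigenfunction \cite{NSS,FSt}, with energy
\begin{equation}\label{eq:Ek}
\mathcal E_k:=1-\frac{b_{N-1}+\e^{-ik}b_1}{2\Delta}=\tanh\eta\;\frac{\cosh(N\eta)-\cos k}{\sinh(N\eta)} .
\end{equation}
By summing over the markings $\bx$ of $x$, we obtain two vectors of momentum $k$ on the ring:
\begin{equation}
\phi_k(x):=L^{-1/2}\sum_{\bx}\Phi_k(\bx),\qquad
\chi_k(x):=L^{-1/2}\sum_{\bx:\,g_N=0}\Phi_k(\bx).
\end{equation}

\begin{lemma}\label{lem:residual}
We have $(H_L^N-\mathcal E_k)\phi_k=-\mathcal E_k\chi_k$.
\end{lemma}
\begin{proof}
For each marking of $x$, the neighbors of $x$ inherit a marking, and every marking of a neighbor arises exactly once in this way. We may thus apply \eqref{eq:H} to $\Phi_k$ before summing over markings. Each gap $g_j>0$ contributes $1$ to $W$ and allows the two moves $x_j\to x_j+1$ and $x_{j+1}\to x_{j+1}-1$.

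For $j<N$, these moves replace one factor $b_j$ by $b_{j-1}$ and by $b_{j+1}$, respectively; here we use $b_0=\e^{ik}$ and $b_N=1$. Since $b_{j-1}+b_{j+1}=2\Delta b_j$, such a gap contributes zero in total. For $j=N$, the moves multiply $\Phi_k$ by $b_{N-1}$ and by $\e^{-ik}b_1$. By \eqref{eq:Ek}, the result is $\mathcal E_k1_{\{g_N>0\}}\Phi_k$, which proves the lemma.
\end{proof}

For the rest of this section, $N$ is large in terms of $\Delta$. Let
\[
\nu:=\lfloor N/2\rfloor,\qquad d_j:=\min\{j,N-j\},\qquad |g|:=\sum_{j=1}^{N-1}d_jg_j,\qquad u(\bx):=x_{\nu+1}-\nu-1 .
\]
Put $b_j^\circ:=\e^{ik}q^{d_j}$ for $j\le\nu$ and $b_j^\circ:=q^{d_j}$ for $j>\nu$. From \eqref{eq:bj},
\begin{equation}\label{eq:bcirc}
b_j=b_j^\circ\big(1+O(q^{N-2d_j})\big),\qquad1\le j<N .
\end{equation}
The modulus of the last factor is at most $1+Cq^{N/2}$ if $d_j\le N/4$, and at most $C$ otherwise. In both cases it is at most $q^{-0.005d_j}$. Moreover, $\sum_gq^{0.005|g|}\le\prod_{d\ge1}(1-q^{0.005d})^{-2}<\infty$. Hence, for $t\ge0$,
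\begin{equation}\label{eq:tail}
|\Phi_k(\bx)|\le q^{0.995|g|},\qquad\sum_{g:\,|g|\ge t}q^{0.995|g|}\le Cq^{0.99t}.
\end{equation}
We call $g$ \emph{regular} if $g_1+\dots+g_{N-1}\le2N$ and $g_j=0$ whenever $d_j>N/4$. Since $u(\bx)=x_1-1+g_1+\dots+g_\nu$, it follows from \eqref{eq:bcirc} that
\begin{equation}\label{eq:regular}
\Phi_k(\bx)=\e^{iku(\bx)}q^{|g|}\big(1+O(Nq^{N/2})\big)\qquad\text{if $g$ is regular.}
\end{equation}
If a function $F$ of marked configurations satisfies $|F(\bx)|\le\tilde F(g)$, then by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:norm}
\Big\|x\mapsto L^{-1/2}\sum_{\bx}F(\bx)\Big\|\le\sqrt N\sum_g\tilde F(g).
\end{equation}
As $g_N=0$ implies $|g|\ge K$, we get in particular
\begin{equation}\label{eq:chi}
\|\chi_k\|\le C\sqrt N\,q^{0.99K}.
\end{equation}

\subsection{Dressed droplets}

For an integer $1\le R\le N/10$, let $\mathcal G_R$ be the set of $g$ with $\sum_{j\le\nu}d_jg_j\le R$ and $\sum_{\nu<j<N}d_jg_j\le R$. Let $x(u,g)$ be the configuration with gaps $g$ and $u(\bx)=u$, so that $x(u,0)=c_u$. We define
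\begin{equation}
\xi_u:=\zeta_R^{-1/2}\sum_{g\in\mathcal G_R}q^{|g|}\,\delta_{x(u,g)},\qquad
\zeta_R:=\sum_{g\in\mathcal G_R}q^{2|g|}\in[1,C].
\end{equation}
These are truncated versions of the kink--antikink states of \cite{NS}. We call $u$ and $u+N$ the \emph{walls} of $c_u$, and $\{a-R+1,\dots,a+R\}$ the \emph{window} at a wall $a$.

\begin{lemma}\label{lem:dressed}
\begin{enumerate}[label=(\roman*)]
\item The vectors $\xi_u$ are orthonormal. Each is the tensor product of two unit vectors in the windows at $u$ and $u+N$ with the basis vector of $c_u$ outside the windows. The two window vectors do not depend on $u$, and each has exactly $R$ particles.
\item $\big\|\phi_k-(\zeta_R/L)^{1/2}\sum_u\e^{iku}\xi_u\big\|\le C\sqrt N\,q^{0.99R}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $g\in\mathcal G_R$ we have $g_N\ge K-2R>K/2$. The marking, and with it $(u,g)$, can therefore be recovered from $x(u,g)$. This proves orthonormality. Next,
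\[
x_j=u+j-\sum_{i=j}^{\nu}g_i\quad(1\le j\le\nu),\qquad x_j=u+j+\sum_{i=\nu+1}^{j-1}g_i\quad(\nu<j\le N).
\]
Only the first $R$ and the last $R$ particles are displaced, each by at most $R$ sites. The first group is governed by $(g_i)_{i\le\nu}$ and the second by $(g_i)_{\nu<i<N}$. Both $\mathcal G_R$ and $q^{|g|}$ factorize accordingly.

(ii) Every $g\in\mathcal G_R$ is regular, and every other $g$ has $|g|>R$. By \eqref{eq:tail}--\eqref{eq:norm}, the norm is at most $C\sqrt N(Nq^{N/2}+q^{0.99R})$.
\end{proof}

With $\zeta:=\zeta_{\lfloor N/10\rfloor}$, the lemma gives
\begin{equation}\label{eq:phinorm}
\|\phi_k\|^2=\zeta+O(\sqrt N\,q^{0.099N}).
\end{equation}

\subsection{Eigenvalue estimates and proof of Theorem \ref{thm:band} (i)}

\begin{lemma}\label{lem:eigen}
Each momentum sector contains exactly one eigenvalue $E_k\le E_*$, counted with multiplicity. For a suitable normalized eigenvector $\varphi_k$,
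\begin{equation}\label{eq:eigen}
\Big\|\varphi_k-\frac{\phi_k}{\|\phi_k\|}\Big\|\le C\|\chi_k\|,\qquad
E_k=\mathcal E_k-\mathcal E_k\frac{\langle\phi_k,\chi_k\rangle}{\|\phi_k\|^2}+O(\|\chi_k\|^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi:=\phi_k/\|\phi_k\|$ and $\rho:=\|(H_L^N-\mathcal E_k)\phi\|$. By Lemma~\ref{lem:residual} and \eqref{eq:phinorm}, $\rho\le C\|\chi_k\|$. The sector $k$ contains an eigenvalue $E_k$ with $|E_k-\mathcal E_k|\le\rho$. As $N\to\infty$, both $\mathcal E_k$ and $E_k$ tend to $\tanh\eta=\sqrt{1-\Delta^{-2}}<E_*$, uniformly in $k$ and $L$. There are $L$ sectors, so by Proposition~\ref{prop:NS} all other eigenvalues exceed $E_*$.

Choose the phase of $\varphi_k$ so that $\phi=a\varphi_k+\phi^\perp$ with $a\ge0$ and $\phi^\perp\perp\varphi_k$. Since $\phi^\perp$ lies in the same sector, $\|\phi^\perp\|\le\rho/(E_*-\mathcal E_k)\le C\rho$. This gives the first estimate. The second follows from
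\[
|\langle\phi,(H_L^N-E_k)\phi\rangle|=|\langle\phi^\perp,(H_L^N-E_k)\phi\rangle|\le2\rho\|\phi^\perp\|.\qedhere
\]
\end{proof}

Near half filling, the correction to $\mathcal E_k$ in \eqref{eq:eigen} cannot be neglected in comparison with the band width. The next lemma shows that its dependence on $k$ has the same shape and sign as that of $\mathcal E_k$.

\begin{lemma}\label{lem:dispersion}
There is a number $t\ge2q^N\tanh\eta$, independent of $k$, such that
\[
E_k=\tanh\eta\,\coth(N\eta)-t\cos k+O(q^{N+L/50}).
\]
\end{lemma}
\begin{proof}
If $K>2N$, then $|E_k-\mathcal E_k|\le C\sqrt Nq^{0.99K}\le Cq^{N+L/50}$, and we take $t=\tanh\eta/\sinh(N\eta)$.

Now let $K\le2N$. Then $L\le3N$, so an error $O(q^{1.06N})$ is admissible. For $\sigma\in\Z/N\Z$, let $\bx^\sigma:=(x_{j+\sigma})_j$ be the shifted marking. Its gaps are $g^\sigma_j=g_{j+\sigma}$. We have
\begin{equation}\label{eq:overlap}
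\langle\phi_k,\chi_k\rangle=\sum_{\sigma}\ \sum_{g:\,g_N=0}\overline{\Phi_k(\bx^\sigma)}\,\Phi_k(\bx),
\end{equation}
where the summands do not depend on $x_1$. By \eqref{eq:tail}, a term with $|g|+|g^\sigma|\ge1.1K$ has modulus at most $q^{1.089K}q^{0.005|g|}$. These terms contribute $O(Nq^{1.089N})$ in total.

Consider one of the remaining terms. Since $g_1+\dots+g_{N-1}=K$, it satisfies
\[
|g^\sigma|<K/10,\qquad\sum_{j=1}^{N-1}(d_j-1)g_j<K/10 .
\]
As $K/10+1\le N/4$, both $g$ and $g^\sigma$ are regular. The first inequality also gives $g_\sigma=g_N^\sigma>0.9K$. Hence $\sigma\ne0$, and the second inequality forces $\sigma=\pm1$. Regularity gives $g_\nu=g_{\nu+1}=0$, so $u(\bx^{\pm1})=u(\bx)\pm1$. By \eqref{eq:regular}, the term equals
\[
\e^{\mp ik}q^{|g|+|g^\sigma|}\big(1+O(Nq^{N/2})\big).
\]
Let $\Gamma\ge0$ be the sum of $q^{|g|+|g^\sigma|}$ over these terms. It is independent of $k$, and $\Gamma\le Cq^{0.99N}$ by \eqref{eq:tail}. By Lemma~\ref{lem:residual}, $\langle\phi_k,\chi_k\rangle$ is real. Taking real parts, we find
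\[
\langle\phi_k,\chi_k\rangle=\Gamma\cos k+O(Nq^{1.089N}).
\]
Insert this into \eqref{eq:eigen} and use \eqref{eq:chi}, \eqref{eq:phinorm} and $\mathcal E_k=\tanh\eta+O(q^N)$. The result is
\[
E_k=\mathcal E_k-\frac{\Gamma\tanh\eta}{\zeta}\cos k+O(Nq^{1.089N}),
\]
which is the claim with $t=\tanh\eta\,(1/\sinh(N\eta)+\Gamma/\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}~(i)]
The first assertion is part of Lemma~\ref{lem:eigen}, and complex conjugation gives $E_k=E_{-k}$. If $k<k'$ are consecutive momenta in $[0,\pi]$, then $\cos k-\cos k'\ge2\sin^2(\pi/L)\ge8/L^2$. By Lemma~\ref{lem:dispersion},
\[
E_{k'}-E_k\ge q^N\big(16L^{-2}\tanh\eta-Cq^{L/50}\big),
\]
which is positive for $L\ge2N_0$ if $N_0$ is large.
\end{proof}

\section{Comparison with the Ising limit}\label{sec:5}

Let $N,\ell\le L/2$, $\Lambda=\{1,\dots,\ell\}$, $n:=\min\{N,\ell\}$ and $n':=\max\{N,\ell\}$. We assume $N\ge\ln^3L$ and choose $R:=\lceil\ln^2L\rceil$, so that $R\le N/10$ for large $L$. For a unit vector $f\in\ell^2(\V_L)$, we compare the two unit vectors
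\[
\Psi(f):=\sum_uf(u)\xi_u,\qquad\Psi^\infty(f):=\sum_uf(u)\delta_{c_u}.
\]

\subsection{The Schmidt coefficients}

We have $|\mathcal N|=|N-\ell|+1$, $|\mathcal D|=L-N-\ell+1$ and
\begin{equation}\label{eq:C}
\mathcal C=\mathcal C_0\cup(\mathcal C_0+n'),\qquad\mathcal C_0:=\{-N+1,\dots,-N+n-1\},
\end{equation}
where the union is disjoint. For plane waves, the next computation is essentially that of \cite[Section~3.4]{FS}.

\begin{lemma}\label{lem:Ising}
With $p:=|f|^2$, we have $S(\Psi^\infty(f),\Lambda)=\sum_{u\in\mathcal C}s(p(u))+s(p(\mathcal N))+s(p(\mathcal D))$.
\end{lemma}
\begin{proof}
The number $|c_u\cap\Lambda|$ is $0$ on $\mathcal D$, is $n$ on $\mathcal N$, and lies strictly between these values on $\mathcal C$. The three sets therefore contribute separate blocks to the reduced state. The sums over $\mathcal D$ and over $\mathcal N$ are product vectors, because in each of them either $c_u\cap\Lambda$ or $c_u\setminus\Lambda$ is constant. On $\mathcal C$, each of $c_u\cap\Lambda$ and $c_u\setminus\Lambda$ determines $u$, so the sum over $\mathcal C$ is already a Schmidt decomposition.
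\end{proof}

We call $u$ \emph{good} if both walls of $c_u$ have distance more than $3R$ from both $0$ and $\ell$. All but $O(R)$ positions are good.

\begin{lemma}\label{lem:isometry}
If $f$ is supported on good positions, then $S(\Psi(f),\Lambda)=S(\Psi^\infty(f),\Lambda)$.
\end{lemma}
\begin{proof}
For good $u$, each window lies in $\Lambda$ or in $\Lambda^c$. By Lemma~\ref{lem:dressed}~(i), $\xi_u=\xi_u'\otimes\xi_u''$, with unit vectors $\xi_u'$ and $\xi_u''$ which depend only on $c_u\cap\Lambda$ and on $c_u\setminus\Lambda$, respectively. We claim that $\xi'_u$ and $\xi'_v$ have disjoint supports if $u,v$ are good and $c_u\cap\Lambda\ne c_v\cap\Lambda$.

Suppose that $y\subseteq\Lambda$ lies in both supports. For $0\le t\le\ell$, put $F_u(t):=|c_u\cap\{1,\dots,t\}|$. In each window $\xi_u$ has as many particles as $c_u$. Hence
\begin{equation}\label{eq:count}
F_u(t)=|y\cap\{1,\dots,t\}|=F_v(t)
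\end{equation}
whenever $t$ has distance at least $R$ from all walls of $c_u$ and $c_v$. This includes $t=1$. Let $a$ be maximal such that $F_u=F_v$ on $\{0,\dots,a\}$. Then $1\le a<\ell$, and $a$ is a wall of exactly one of the two droplets, say of $c_u$. Since $u$ is good, $a+3R<\ell$.

In $(a,a+4R]$, the droplet $c_u$ has no wall and $c_v$ has at most one. Starting at $a$, the difference $|F_u-F_v|$ increases up to that wall, if there is one, and is constant from there on. It is therefore non-zero at both $a+R$ and $a+3R$. At least one of these two points has distance at least $R$ from all walls, which contradicts \eqref{eq:count}.

The same argument applies to the arc $\Lambda^c$. Thus $\delta_{c_u\cap\Lambda}\mapsto\xi'_u$ and $\delta_{c_u\setminus\Lambda}\mapsto\xi''_u$, for good $u$, define two isometries whose tensor product maps $\Psi^\infty(f)$ to $\Psi(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:band} (ii) and Corollary \ref{cor:all}}

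We use the Fannes--Audenaert inequality \cite{Audenaert} in the following form. If two unit vectors $\phi,\phi'$ are supported on a common set of at most $D$ configurations and $\|\phi-\phi'\|\le\delta\le1/2$, then
\begin{equation}\label{eq:Fannes}
|S(\phi,\Lambda)-S(\phi',\Lambda)|\le\delta\ln D+s(\delta)+s(1-\delta).
\end{equation}
Indeed, the reduced states act on a common space of dimension at most $D$, and half the trace norm of their difference is at most $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:band}~(ii)]
Take $\varphi_k$ from Lemma~\ref{lem:eigen}. By part (i), every normalized eigenstate in the band has the stated form, with $|a_+|^2+|a_-|^2=1$. The function $f(u):=L^{-1/2}(a_+\e^{iku}+a_-\e^{-iku})$ is a unit vector with $|f|^2=p\le2/L$. Lemma~\ref{lem:dressed}~(ii), \eqref{eq:chi} and \eqref{eq:eigen} give
\[
\|\psi-\Psi(f)\|\le C\sqrt L\,q^{0.99R}=O(L^{-3}).
\]
By \eqref{eq:Fannes} with $D=2^L$, the entropies of $\psi$ and $\Psi(f)$ differ by $O(L^{-2})$.

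Let $f'$ be the normalized restriction of $f$ to the good positions. Then $\|f-f'\|\le C\sqrt{R/L}$. The vectors $\Psi(f)$, $\Psi(f')$, $\Psi^\infty(f')$ and $\Psi^\infty(f)$ are supported on a common set of at most $L2^{4R}$ configurations. Applying \eqref{eq:Fannes} to the first two and to the last two, and Lemma~\ref{lem:isometry} to the middle two, we obtain
\[
S(\Psi(f),\Lambda)=S(\Psi^\infty(f),\Lambda)+O(R^{3/2}L^{-1/2}).
\]
Lemma~\ref{lem:Ising} now yields \eqref{eq:exact}. For $a_-=0$ we have $p\equiv1/L$, and inserting the sizes of $\mathcal C$, $\mathcal N$ and $\mathcal D$ gives \eqref{eq:planewave}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The terms in \eqref{eq:beta} tend to zero, and each is less than $2\mu$ because $|\sin t|<t$ for $t>0$. Hence the maximum exists and $\beta<2\mu$.

Since $s(p(u))=p(u)\ln L+L^{-1}s(Lp(u))$ and $Lp(u)\le2$, formula \eqref{eq:exact} shows that $S(\psi,\Lambda)=p(\mathcal C)\ln L+O(1)$, uniformly in $\psi$. Here
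\[
p(\mathcal C)=\frac{2n-2}L+\operatorname{Re}\Big(2a_+\overline{a_-}\,\frac1L\sum_{u\in\mathcal C}\e^{2iku}\Big).
\]
The second term vanishes for $k\in\{0,\pi\}$. For all other $k$ we have $2k\equiv\pm2\pi j/L$ with $1\le j\le L/2$, and $2a_+\overline{a_-}$ ranges over the closed unit disc. By \eqref{eq:C}, the second term then ranges over $[-\beta_{L,j},\beta_{L,j}]$, where
\[
\beta_{L,j}=\frac{2|\sin(\pi j(n-1)/L)\cos(\pi jn'/L)|}{L\sin(\pi j/L)}\le\frac1j .
\]
For fixed $j$, $\beta_{L,j}$ converges to the $j$-th term of \eqref{eq:beta}. Together with the bound $1/j$, this gives $\max_{1\le j\le L/2}\beta_{L,j}\to\beta$. Hence all limit points of $S(\psi,\Lambda)/\ln L$ lie in $[2\mu-\beta,2\mu+\beta]$. For odd $L$, every $j$ arises from some $k$, so both endpoints are limit points.
\end{proof}

\appendix
\section{Multiplicities on rings of fixed size}

\begin{prop}\label{prop:small}
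Let $L\ge3$, $0<N<L$ and $(L,N)\ne(4,2)$. For all $\Delta$ outside a discrete subset of $(2,\infty)$ with $\Delta>2$, every eigenvalue of $H_L^N$ in $I_1$ has multiplicity at most two. For $(L,N)=(4,2)$ and every $\Delta>2$, the eigenvalue $1\in I_1$ has multiplicity at least three.
\end{prop}
\begin{proof}
For $(L,N)=(4,2)$, the neighbors of each of the four droplets are the same two alternating configurations. Every combination of droplets whose coefficients sum to zero is therefore an eigenvector with eigenvalue $1$.

In the other cases we may assume $N\le L/2$. For $N=1$ the eigenvalues are $1-\Delta^{-1}\cos k$, so let $N\ge2$. By \cite[Lemma~A.1]{FS}, for $\Delta>2$ each momentum sector has exactly one eigenvalue $E_k$ in $I_1$, counted with multiplicity. Hence $E_k$ is real-analytic on $(2,\infty)$. It suffices to show that $E_k\ne E_{k'}$ for large $\Delta$ if $\cos k\ne\cos k'$.

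Let $q\to0$ with $L$ and $N$ fixed; implied constants now depend on $L$ only. By \eqref{eq:bj}, $b_j=O(q^{d_j})$, and $b_j=b_j^\circ(1+O(q))$ if $2d_j<N$. Thus $\|\phi_k\|=1+O(q)$ and $\|\chi_k\|=O(q^K)$. Since $\mathcal E_k\to1$, the proof of \eqref{eq:eigen} applies with $2-2/\Delta$ in place of $E_*$. If $K>N$, it follows that
\[
E_k-E_{k'}=\mathcal E_k-\mathcal E_{k'}+O(q^{N+1})=2q^N(\cos k'-\cos k)+O(q^{N+1}).
\]
Let $K=N\ge3$. The only terms in \eqref{eq:overlap} with $|g|+|g^\sigma|\le N$ are the two with $\sigma=\pm1$ and $g_\sigma=K$. For these, $u(\bx^{\pm1})=u(\bx)\pm1$. Hence $\langle\phi_k,\chi_k\rangle=2q^N\cos k+O(q^{N+1})$, and
\[
E_k-E_{k'}=4q^N(\cos k'-\cos k)+O(q^{N+1}).\qedhere
\]
\end{proof}

\end{document}
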